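\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.4cm]{geometry}
\begin{document}
\begin{center}
{\Large\bf Loop functions of series-parallel diagrams\\[1mm] in odd space-time dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip
\begin{abstract}
In odd space-time dimensions the sunset diagrams with arbitrary masses evaluate to polylogarithms whose arguments are linear in the momentum and the masses. All two-point diagrams with this property are determined here. For $d=d_0-2\epsilon$ with odd $d_0\geq3$, it holds to all orders in $\epsilon$ if and only if the diagram is built from single lines by series and parallel connections. The numbers of loops and vertices are unrestricted. For every such diagram an explicit recursion gives a differential equation in which $d-1$ factors out, and this locates the branch points at signed sums of masses. The obstruction for all other diagrams is traced to a square root in the kite diagram.
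\end{abstract}

\section{Introduction and summary}
A central question of multi-loop calculations is which special functions a given massive diagram requires. Near even space-time dimensions $d$ the sunset diagrams already lead to elliptic curves and Calabi-Yau varieties \cite{weinzierl}. Odd dimensions are simpler. Kaiser \cite{kaiser} showed that for $d=3$ the $n$-body phase-space at energy $\mu$ and total mass $M$ is proportional to $(\mu-M)^{n-2}/\mu$, and that the sunset loop functions consist of an arctangent and a logarithm, up to a polynomial. Closed forms in all odd dimensions go back to Groote, K\"orner and Pivovarov \cite{gkp}, see also ref.\cite{bdr}. The strongest result in this direction is due to Lee and Pomeransky \cite{lp}. They brought the differential equations of all sunsets with arbitrary masses into canonical form \cite{henn} near odd $d$, so that every order in $\epsilon$ is given by multiple polylogarithms. Related systems are studied in refs.\cite{cf,dmod}. These all-loop results concern diagrams with two vertices. Diagrams with more vertices have been evaluated individually in $d=3$, notably the two-loop self-energies and three-loop vacuum diagrams \cite{rajantie,broadhurst}.

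The present paper treats all two-point diagrams. Let $G$ be a connected scalar diagram with $L$ loops, masses $m_e>0$, and two distinct external vertices. Every line is assumed to lie on a self-avoiding path between these vertices, which only excludes the momentum-independent tadpole factors. The euclidean loop function is
\begin{equation}
F_G(q)=\int\prod_{l=1}^L{d^dp_l\over(2\pi)^d}\prod_e{1\over k_e^2+m_e^2}=\sum_j\epsilon^jF_G^{(j)}(q)\,,\qquad d=d_0-2\epsilon\,,
\end{equation}
where $q$ and $k_e$ are the moduli of the external momentum and of the momentum of line $e$. The diagram is called series-parallel if it is generated from single lines by the two operations
\begin{equation}\label{sp}
F_{\rm ser}(q)=F_1(q)F_2(q)\,,\qquad F_{\rm par}(q)=\int{d^dk\over(2\pi)^d}\,F_1(|\vec k\,|)\,F_2(|\vec q-\vec k\,|)\,.
\end{equation}
Sunsets use the second operation only. The full class also contains bubble chains, rainbow diagrams, melonic diagrams, and all their insertions into each other. A {\it linear polylogarithm} is a polynomial in multiple polylogarithms with arguments linear in $q$ and the masses, whose coefficients are rational functions with only linear factors in the denominator (see section 2). The following three results are proved.

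\medskip\noindent
{\bf (I)} {\it If $G$ is series-parallel, then for every odd $d_0$ all coefficients $F_G^{(j)}$ are linear polylogarithms. This includes the poles and the regularization-dependent polynomial terms.}

\medskip\noindent
{\bf (II)} {\it If $G$ is not series-parallel, then for every odd $d_0\geq3$ some $F_G^{(j)}$ is not a linear polylogarithm of $q$ and the independent masses.}

\medskip\noindent
{\bf (III)} {\it For a series-parallel diagram with generic masses one has, meromorphically in $d$,
\begin{equation}\label{canon}
F_G(q)=\sum_{a\in S\setminus\{0\}}{c_a\cdot Y(q)\over q-ia}\,,\qquad {dY\over dq}={d-1\over2}\sum_{a\in S\cup\{0\}}{B_a\over q-ia}\,Y\,.
\end{equation}
The $B_a$ are integer matrices and the vectors $c_a$ are rational in the masses. Both are independent of $d$ and given by an explicit recursion. The set $S$ follows from
\begin{equation}\label{S}
S_{\rm line}=\{m,-m\}\,,\quad S_{\rm ser}=S_1\cup S_2\cup\{0\}\,,\quad S_{\rm par}=\{a+b:\,a\in S_1,\,b\in S_2\}\,.
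\end{equation}
For odd $d_0$, each $F_G^{(j)}$ is a combination, with coefficients rational in $q$, of iterated integrals of the forms $dq/(q-ia)$ with $a\in S\cup\{0\}$.}

\medskip
For sunsets, (I) and (III) reduce to results of ref.\cite{lp}. To my knowledge the general statements and the converse (II) are new. Note that (II) does not exclude polylogarithms with algebraic arguments and prefactors, and that the system in eq.(\ref{canon}) is not claimed to have minimal size. The proofs draw on the integration algorithm for hyperlogarithms \cite{brown}, on sector decomposition \cite{hepp}, on the Dunkl transform \cite{dunkl}, and on the block construction known from middle convolution \cite{dr}. The use of graph minors follows the study of linear reducibility in Feynman parameters \cite{minors}.

\begin{figure}[h]\centering
\begin{tikzpicture}[thick,scale=0.95]
\draw (-0.5,0)--(0,0) (3,0)--(3.5,0);
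\draw (0,0) to[bend left=40] (1.5,0) (0,0) to[bend right=40] (1.5,0);
\draw (1.5,0) to[bend left=40] (3,0) (1.5,0) to[bend right=40] (3,0);
\draw (0,0) to[bend right=80] node[below]{$m$} (3,0);
\foreach \x in {0,1.5,3} \fill (\x,0) circle (2pt);
\begin{scope}[xshift=6cm]
\draw (-0.5,0)--(0,0)--(1.5,0.9)--(3,0)--(3.5,0) (0,0)--(1.5,-0.9)--(3,0);
\draw (1.5,0.9)--node[right]{$m$}(1.5,-0.9);
\fill (0,0) circle (2pt) (3,0) circle (2pt) (1.5,0.9) circle (2pt) (1.5,-0.9) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{Left: a three-loop series-parallel diagram. Right: the kite, which is the smallest diagram outside this class.}
\end{figure}

\section{Integrated polylogarithms with linear arguments}
Consider finitely many real variables, namely $q$, the masses, and some integration variables. A function of them is called linear if it has degree at most one and coefficients in $\mathbb Q(i)$. Multiple polylogarithms of weight $w$ are the iterated integrals
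\begin{equation}
I(a_0;a_1,\dots,a_w;a_{w+1})=\int_{a_0}^{a_{w+1}}{dt\over t-a_w}\,I(a_0;a_1,\dots,a_{w-1};t)\,,
\end{equation}
with $I=1$ for $w=0$. Any path is allowed, and so is $a_{w+1}=\infty$. At a divergent endpoint one keeps the constant term of the expansion in logarithms. The total differential is \cite{goncharov}
\begin{equation}\label{dI}
dI(a_0;a_1,\dots,a_w;a_{w+1})=\sum_{j=1}^wI(a_0;a_1,\dots,\widehat{a_j},\dots,a_w;a_{w+1})\;d\ln{a_{j+1}-a_j\over a_{j-1}-a_j}\,,
\end{equation}
where the hat means omission, and differences that are identically zero or infinite are dropped.

A function is a linear polylogarithm if finitely many rational hyperplanes cut its domain into open cells, on each of which it is a polynomial in functions $I$ with linear arguments. The coefficients of this polynomial are complex polynomials in the variables, divided by products of linear functions. By eq.(\ref{dI}) the class is closed under differentiation. Two more closure properties are needed. They adapt the method of refs.\cite{brown} to linear arguments.

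Single out one variable $y$. Refine the cells, by hyperplanes on which real or imaginary parts vanish, so that no denominator and no difference of arguments has a zero in a cell, unless it is identically zero. Refine further so that in each cell $y$ runs over an interval whose ends are infinite or linear in the other variables. Choose an interior point $y_0$ that is also linear in them. According to eq.(\ref{dI}), $\partial I/\partial y$ is a sum of polylogarithms of lower weight times $\pm1/(y-b)$. Each $b$ is linear in the other variables, because the coefficient of $y$ in a linear function is a constant. Integration from $y_0$ and induction on the weight bring every linear polylogarithm into the form
\begin{equation}\label{fib}
f=\sum_{b_1,\dots,b_w}R_{b_1\dots b_w}(y)\,I(y_0;b_1,\dots,b_w;y)\,.
\end{equation}
Products have been expanded by the shuffle rule. The sum is finite, and the $R$ are rational in $y$, with linear poles and with coefficients that are linear polylogarithms of the other variables.

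Near an end $y_1$ of the interval one splits the path,
\begin{equation}
I(y_0;b_1,\dots,b_w;y)=\sum_{j=0}^wI(y_0;b_1,\dots,b_j;y_1)\,I(y_1;b_{j+1},\dots,b_w;y)\,.
\end{equation}
The last factor is a convergent series in $y-y_1$ and a polynomial in $\ln(y-y_1)$, with denominators made of the non-zero $b_l-y_1$. At an infinite end one expands in $1/y$ and $\ln y$. This proves the first property:

\smallskip\noindent
{\bf (A)} {\it At the ends of its intervals a linear polylogarithm has an expansion in integer powers and logarithms. The coefficients are linear polylogarithms of the other variables.}

\smallskip
A primitive of eq.(\ref{fib}) is found by decomposing $R$ into partial fractions. A simple pole appends one argument $b_{w+1}$. Every other term has a rational primitive, and an integration by parts lowers $w$. Hence the primitive is again of the form (\ref{fib}). Whenever the integral over the interval converges, the limits of the primitive are the constant terms in (A). Fubini's theorem then gives the second property:

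\smallskip\noindent
{\bf (B)} {\it An absolutely convergent integral of a linear polylogarithm, over a region defined by real linear inequalities, is a linear polylogarithm of the remaining variables.}

\section{Loop functions of series-parallel diagrams}
In the parallel connection, split $\vec k$ into its parts $k_\parallel$ and $\vec k_\perp$ with respect to $\vec q$, and change to the moduli $k_1=|\vec k\,|$ and $k_2=|\vec q-\vec k\,|$. One has $k_1k_2\,dk_1dk_2=q\,k_\perp dk_\parallel dk_\perp$. Heron's formula for the area of the momentum triangle gives $4q^2k_\perp^2=H$, with
\begin{equation}
H=(q+k_1+k_2)(q+k_1-k_2)(q-k_1+k_2)(k_1+k_2-q)\,.
\end{equation}
This leads to the familiar representation in bipolar coordinates,
\begin{equation}\label{heron}
F_{\rm par}(q)=N_d\!\!\iint\limits_{|k_1-k_2|<q<k_1+k_2}\!\!dk_1dk_2\,{k_1k_2\over q}\Big({H\over4q^2}\Big)^{d-3\over2}F_1(k_1)F_2(k_2)\,,\quad N_d={2\pi^{(d-1)/2}\over(2\pi)^d\,\Gamma({d-1\over2})}\,.
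\end{equation}
For every real $d>1$ it maps the Gaussians $e^{-\alpha k_1^2}$ and $e^{-\beta k_2^2}$ to $[4\pi(\alpha+\beta)]^{-d/2}e^{-\alpha\beta q^2/(\alpha+\beta)}$. Propagators are positive superpositions of Gaussians. The iteration of eq.(\ref{heron}) therefore equals the Schwinger integral that defines dimensional regularization,
\begin{equation}\label{schwinger}
F_G(q)=(4\pi)^{-Ld/2}\int_0^\infty\prod_ed\alpha_e\;U^{-d/2}\exp\Big(-q^2{V\over U}-\sum_em_e^2\alpha_e\Big)\,,
\end{equation}
with the Symanzik polynomials $U$ and $V$. Since $U$ is bounded below by any one of its square-free monomials, both representations converge for $1<d<2$.

Each parallel connection adds one loop and two moduli. For odd $d_0$ the exponent $(d-3)/2$ is an integer minus $\epsilon$, and one arrives at
\begin{equation}\label{poly}
F_G(q)=N_d^L\int d^{2L}k\;\prod_r\ell_r(q,k)^{u_r+v_r\epsilon}\prod_e{1\over(k_e+im_e)(k_e-im_e)}\,,\qquad u_r,v_r\in\mathbb Z\,.
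\end{equation}
The $\ell_r$ are the moduli (including $q$) and the Heron factors. They are positive in the integration region, which is given by the triangle inequalities. All factors are linear, but property (B) cannot be applied yet, because the integral may diverge at $\epsilon=0$. The divergences have to be extracted without losing linearity.

For this purpose replace $q$ by a variable $k_0$ and $m_e$ by $m_ek_0/q$. Multiply the integrand by the power of $k_0/q$ that makes it homogeneous of degree $-2L-1$. Then eq.(\ref{poly}) is a projective integral over a rational polyhedral cone in the positive orthant, written in the chart $k_0=q$. Divide this cone into rational simplicial cones with coordinates $x_0,\dots,x_{2L}\geq0$. Divide these further by ordering the coordinates, say $x_0\geq x_1\geq\dots\geq x_{2L}$, and use the chart $x_0=1$ with $x_j=t_1\cdots t_j$ and $0\leq t_j\leq1$.

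The forms $\ell_r$ have non-negative coefficients in the $x_j$. The coefficients of $k_e\pm im_ek_0/q$ therefore lie in one closed quadrant of the complex plane. Any of these forms, with first non-zero coefficient $g_s$, factorizes as
\begin{equation}\label{bracket}
\sum_{j\geq s}g_jx_j=x_s\Big[g_s+\sum_{j>s}g_j\,t_{s+1}\cdots t_j\Big]\,,
\end{equation}
and the bracket has modulus at least $|g_s|$ on the closed unit cube. Each sector thus contributes
\begin{equation}
\int_0^1\prod_{j=1}^{2L}dt_j\,t_j^{\,\rho_j+\sigma_j\epsilon}\,f(t,\epsilon)\,,\qquad \rho_j,\sigma_j\in\mathbb Z\,,
\end{equation}
where $f$ is a product of powers of brackets. It is smooth on the closed cube, entire in $\epsilon$, and positive for real $\epsilon$.

Convergence for $1<d<2$ forces all exponents to exceed $-1$ in this range. In particular, $\rho_j<0$ implies $\sigma_j\neq0$, so every divergence is regulated. In the same range one applies
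\begin{equation}
\int_0^1dt\,t^pf(t)={1\over p+1}\Big\{f(1)-\int_0^1dt\,t^{p+1}f'(t)\Big\}
\end{equation}
until all $\rho_j$ are non-negative. The outcome is a finite sum of rational functions of $\epsilon$, times integrals over faces of the cube on which some $t_j$ equal $1$. These integrals converge both for $1<d<2$ and near $\epsilon=0$, hence also in between. They provide the analytic continuation, and they can be expanded in $\epsilon$ under the integral sign. The resulting integrands are polynomials in $t_j$, $m_e/q$, inverse brackets, and the logarithms of $q$, $t_j$ and the real brackets.

Now return to the chart $k_0=q$. A face $t_j=1$ becomes the rational hyperplane $x_j=x_{j-1}$. The variables $t_j=x_j/x_{j-1}$ and the brackets in eq.(\ref{bracket}) become ratios of linear functions, since $k_e\pm im_ek_0/q$ is again $k_e\pm im_e$. The Jacobian has only linear denominators, because $dt_j/t_j=d\ln x_j-d\ln x_{j-1}$. Every term is therefore an absolutely convergent integral of the kind covered by (B). This proves (I).

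The proof also shows that only rational combinations of $1$, $q$ and $im_e$ occur as arguments, and that the numerical coefficients of $F_G/N_d^L$ lie in $\mathbb Q(i)$. Several lines may share one mass, so raised propagator powers are included as series connections. Numerators are included too, since they can be traded for raised powers and even shifts of $d$ \cite{tarasov}.

\section{Canonical differential equation and branch points}
Let the masses be linearly independent over $\mathbb Q$, set $\eta=(d-1)/2$, and take $\eta>0$ small at first. A series connection is a product in momentum space, and a parallel connection is a product in position space. To pass between first-order systems in the two spaces, let the radial variables $x$ and $q$ run over the whole real line and define
\begin{equation}
T\phi(x)=\phi'(x)+\eta\,{\phi(x)-\phi(-x)\over x}\,,\qquad \widehat\phi(q)={\pi^{d/2}\over\Gamma(d/2)}\int_{-\infty}^\infty\!dx\,|x|^{2\eta}\big[j(qx)+ij'(qx)\big]\phi(x)\,,
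\end{equation}
with the even function $j(z)=\Gamma(d/2)(z/2)^{1-d/2}J_{d/2-1}(z)$. This is the rank-one Dunkl transform \cite{dunkl}. On even functions it is the $d$-dimensional Fourier transform. Its kernel is bounded together with all derivatives, it preserves the Schwartz space, and it is unitary up to a constant for the weight $|x|^{2\eta}$. It turns $T$ into $iq$ and $x$ into $iT$.

To each series-parallel diagram we attach a vector of functions $\Phi=\widehat\Psi$, a diagonal matrix $\Lambda$ with spectrum $S$, and integer matrices $C,P$ with $P^2=1$, $PC=CP$, $P\Lambda=-\Lambda P$, such that
\begin{equation}\label{pair}
T\big[(q-iΛ)\Phi\big]=\eta\,C\Phi\,,\qquad x(T+\Lambda)\Psi=-\eta\,C\Psi\quad(x\neq0)\,,\qquad\Phi(-q)=P\Phi(q)\,.
\end{equation}
Moreover $F_G=c\cdot\Phi$, where $c$ is rational in the masses and has no components with $\Lambda=0$. The vector $\Phi$ is required to be smooth on the real axis. The vector $\Psi$ is required to decay faster than any power and to be $O(|x|^{-\delta})$ at the origin. Here and below $\delta$ stands for an exponent of order $\eta$.

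The vector $Y=(q-i\Lambda)\Phi$ obeys $Y(-q)=-PY(q)$, and $\Psi(-x)=P\Psi(x)$. The first two relations in eq.(\ref{pair}) are thus the ordinary differential equations
\begin{eqnarray}
{dY\over dq}&=&\eta\sum_{a\in S\cup\{0\}}{B_a\over q-ia}\,Y\,,\qquad B_a=CE_a-\delta_{a,0}(1+P)\,,\label{mom}\\
{d\Psi\over dx}&=&-\Big[\Lambda+{\eta\over x}(C+1-P)\Big]\Psi\,,\label{pos}
\end{eqnarray}
where $E_a$ projects onto the components with $\Lambda=a$.

It suffices to verify the equation and the regularity condition in one of the two spaces. If $\Phi$ is smooth and eq.(\ref{mom}) holds, then the $r$-th derivative of $\Phi$ is $O(|q|^{-1-r+\delta})$ at infinity. So $\Phi$ is square integrable and $T^r\Phi$ is integrable for $r\geq1$. Hence $\Psi$ is a function, and all $x^r\Psi$ with $r\geq1$ are bounded. It satisfies the transformed equation (\ref{pos}), which implies the bound at the origin. Conversely, the conditions on $\Psi$ make $\Phi$ smooth. The transformation of eq.(\ref{pos}) then produces no boundary term, since $|x|^{2\eta}x\Psi\to0$ at $x=0$.

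The recursion starts from a single line:
\begin{equation}
\Phi=\begin{pmatrix}(m+iq)^{-1}\\(m-iq)^{-1}\end{pmatrix},\quad\Lambda=\begin{pmatrix}m&0\\0&-m\end{pmatrix},\quad P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad C=0\,,\quad c={(1,1)\over2m}\,.
\end{equation}

For a parallel connection one takes $\Psi=\Psi_1\otimes\Psi_2$, $c=c_1\otimes c_2$ and $P=P_1\otimes P_2$. The convolution theorem holds for Gaussians and hence for their superpositions, so $c\cdot\Phi=F_{\rm par}$. The product rule gives eq.(\ref{pos}) with
\begin{equation}\label{parrule}
\Lambda=\Lambda_1\otimes1+1\otimes\Lambda_2\,,\qquad C=(C_1+1-P_1)\otimes1+1\otimes(C_2+1-P_2)-1+P\,.
\end{equation}
The bounds on $\Psi$ persist. The components of $c$ belong to eigenvalues $a+b$, where $a$ and $b$ are non-zero and made of disjoint sets of masses, so that $a+b\neq0$.

For a series connection put $Z=Y_1\otimes Y_2$ and $Q=P_1\otimes P_2$, so that $Z(-q)=QZ(q)$. This vector solves eq.(\ref{mom}) with the residue matrices $D_a=B_{1,a}\otimes1+1\otimes B_{2,a}$. The new $\Phi$ consists of one block for each $a\in S_1\cup S_2\cup\{0\}$, on which $\Lambda=a$:
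\begin{equation}
\Phi_a={W_aZ\over q-ia}\,,\qquad W_0=D_0+1-Q\,,\qquad W_a=1\quad(a\neq0)\,.
\end{equation}
The differential equation of $Z$ now reads $TZ=\eta\,(\Phi_0+\sum_{b\neq0}D_b\Phi_b)$. This shows that $\Phi_0$ is smooth at $q=0$, because $T$ preserves smoothness. It also gives eq.(\ref{pair}) with
\begin{equation}
(C\Phi)_a=W_a\Big(\Phi_0+\sum_{b\neq0}D_b\Phi_b\Big)\,,\qquad(P\Phi)_a=-Q\,\Phi_{-a}\,.
\end{equation}
These two matrices commute, as $QD_aQ=D_{-a}$. With $c_a=cE_a$, partial fractions yield the new vector $c$:
\begin{equation}
F_1F_2=\sum_{a\in S_1\setminus\{0\}}\;\sum_{b\in S_2\setminus\{0\}}{(c_{1,a}\otimes c_{2,b})\cdot(\Phi_a-\Phi_b)\over i(a-b)}\,.
\end{equation}
This completes the recursion and proves eqs.(\ref{canon},\ref{S}) for small $\eta>0$.

To reach all $d$, fix $q_0>0$. Repeated differentiation of eq.(\ref{canon}) gives $\partial_q^rF_G(q_0)=v_r(\eta)\cdot Y(q_0)$, with vectors $v_r$ that are polynomial in $\eta$. Every linear relation among the $v_r$ over $\mathbb C(\eta)$ holds for the derivatives of $F_G$ at small $\eta$. It then holds for all $\eta$, since $F_G$ is meromorphic in $d$. By Cramer's rule these equations have a solution $Y(q_0)$ that is meromorphic in $d$. With this initial value eq.(\ref{canon}) reproduces the Taylor series of $F_G$ for all $d$. The fundamental matrix of the system is entire in $d$. Consequently each $F_G^{(j)}$ can be continued along every path that avoids $q=0$ and the points $ia$ with $a\in S$.

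Finally, for odd $d_0$ write $F_G^{(j)}$ in the form (\ref{fib}) with $y=q$. Let $\Delta_b$ denote the change under continuation around $b$. Splitting the path shows that
\begin{equation}
\Delta_b\,I(q_0;b_1,\dots,b_w;q)=2\pi i\,\delta_{b,b_1}\,I(q_0;b_2,\dots,b_w;q)+\text{terms with fewer arguments}\,.
\end{equation}
Suppose that a point $b$ outside the stated set occurs, and take a longest sequence $b_1,\dots,b_w$ that contains $b$ and has $R_{b_1\dots b_w}\neq0$. The operator $\Delta_{b_w}\cdots\Delta_{b_1}$ annihilates all terms without $b$, all shorter terms, and all other terms of the same length. It leaves $(2\pi i)^wR_{b_1\dots b_w}$. But it must give zero, since $\Delta_b$ annihilates every branch of $F_G^{(j)}$. This contradiction completes the proof of (III).

Two examples in $d=3$ illustrate the result. For the sunset with $n\geq2$ lines, eq.(\ref{parrule}) gives a matrix $C$ with diagonal entries $n-1$. The threshold exponent of $F_G$ is then $(n-1)\eta-1=n-2$, as for the phase-space in ref.\cite{kaiser}.

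The left diagram in Fig.\,1 shows that the element $0$ in $S_{\rm ser}$ is needed. Let its two bubbles have total masses $a$ and $b$. At $q^2=-\nu^2$ the first bubble equals $(8\pi\nu)^{-1}\ln[(a+\nu)/(a-\nu)]$. Folding the imaginary part of their product with the two-body phase-space $1/(4\mu)$, one finds at $q^2=-\mu^2$, above both thresholds,
\begin{eqnarray}
2\,{\rm Im}F&=&{1\over128\pi^2\mu}\int_a^{\mu-m}{d\nu\over\nu}\ln\Big|{\nu+b\over\nu-b}\Big|+(a\leftrightarrow b)\nonumber\\
&=&{1\over128\pi^2\mu}\Big\{\chi\Big({\mu-m\over b}\Big)-\chi\Big({a\over b}\Big)\Big\}+(a\leftrightarrow b)\,,
\end{eqnarray}
with $\chi(y)={\rm Re}[{\rm Li}_2(y)-{\rm Li}_2(-y)]$. Continuation around $\mu=m+b$ produces $\ln(\mu-m)$. Thus $\mu=m$ is a branch point on other sheets, although the line $m$ alone is not a cut of the diagram.

\section{Digression to the kite diagram in 2+1 dimensions}
Square roots are known to occur in the three-dimensional kite and tetrahedron diagrams \cite{rajantie,broadhurst}. For (II) one needs a proof that such a root cannot be avoided, and one special case suffices. Let $K(q,m)$ be the kite in $d=3$ with four massless outer lines and a central line of mass $m$. With the Feynman parameter $(1+\cos\theta)/2$ and $r=|\vec x\,|$, a pair of outer lines has the Fourier transform
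\begin{equation}
g(\vec x\,)=\int{d^3k\over(2\pi)^3}{e^{i\vec k\cdot\vec x}\over\vec k^{\,2}(\vec k-\vec q\,)^2}={1\over8\pi q}\int_0^\pi d\theta\,\exp\Big[{i\over2}(1+\cos\theta)\,\vec q\cdot\vec x-{qr\over2}\sin\theta\Big]\,.
\end{equation}
In $K=\int d^3x\,|g|^2e^{-mr}/(4\pi r)$ the spatial integral is the Fourier transform of a Yukawa potential. In terms of $\alpha=(\theta+\theta')/2$, $\beta=(\theta-\theta')/2$ and $z=q/m$ one obtains
\begin{equation}
K={h(z)\over8\pi^2q^2m^2}\,,\qquad h(z)=\int_0^{\pi/2}\!d\alpha\int_0^\alpha{d\beta\over1+2z\sin\alpha\cos\beta+z^2\sin^2\alpha}\,.
\end{equation}
The function $h$ is finite and analytic for all $z>0$. The value $h(0)=\pi^2/8$ gives the correct heavy-mass limit $K\to(8q)^{-2}m^{-2}$.

For $z<1$ set $\omega=\sqrt{1-z^2}$. The $\beta$-integral is that of a Poisson kernel, and the substitution $t=\cot\alpha$ leads to
\begin{equation}
\omega\,h=\int_0^\infty dt\;\Theta\,{\partial A\over\partial t}\,,\qquad\Theta=2\,{\rm arccot}(t+z)-{\rm arccot}\,t\,,\qquad A=\arctan{t\over\omega}\,.
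\end{equation}
Differentiate with respect to $z$ and integrate by parts. There is no boundary term, because $\partial_zA$ vanishes at both ends. The integrand $\omega(\partial_z\Theta\,\partial_tA-\partial_t\Theta\,\partial_zA)$ is rational, and
\begin{eqnarray}\label{kiteode}
\omega\,{d(\omega h)\over dz}&=&\int_0^\infty{dt\over t^2+\omega^2}\bigg[{2tz-2\omega^2\over(t+z)^2+1}-{tz\over t^2+1}\bigg]={1\over z}\int_0^\infty dt\bigg[{t\over t^2+1}-{t+2z\over(t+z)^2+1}\bigg]\nonumber\\
&=&{\ln(1+z^2)\over2z}+\arctan z-{\pi\over2}\,.
\end{eqnarray}

Continue $h$ once around $z=i$, along a loop that encloses none of the points $0,\pm1,-i$. By eq.(\ref{kiteode}) the change $\Delta_ih$ satisfies $d(\omega\,\Delta_ih)/dz=\pi(1+i/z)/\omega$. The right-hand side has the residue $i\pi$ at $z=0$, and a second continuation around the origin gives
\begin{equation}\label{root}
\Delta_0\Delta_i\,h=-{2\pi^2\over\sqrt{1-z^2}}\,.
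\end{equation}
Every linear combination of branches of a function of the form (\ref{fib}) has local expansions in integer powers and logarithms. This is violated by eq.(\ref{root}) at $z=1$. Hence $K$ is not a linear polylogarithm.

\section{Extension to all other diagrams}
Fix an odd $d_0\geq3$, and call a connected two-point diagram linear if all its coefficients $F_G^{(j)}$ are linear polylogarithms. Tadpole insertions are admitted in the intermediate steps. The first step is to show that this property survives the contraction and deletion of lines.

The standard theorem on euclidean large-mass and large-momentum expansions \cite{smirnov} gives the following. If the mass $m$ of a line $e$ tends to infinity or to zero, with all else fixed, then
\begin{equation}\label{asy}
F_G\sim\sum_pm^p\sum_{l=0}^Lf_{p,l}(\epsilon)\,m^{-2l\epsilon}\,.
\end{equation}
The integer $p$ is bounded from above in the first case and from below in the second. The $f_{p,l}$ are meromorphic in $\epsilon$ and independent of $m$, and the expansion holds order by order in $\epsilon$. Two of the coefficients are
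\begin{eqnarray}
m\to\infty:&&f_{-2,0}=F_{G/e}\,,\nonumber\\
m\to0:&&f_{d_0-2,1}=(4\pi)^{-d/2}\,\Gamma(1-d/2)\,F_{G\setminus e}\,.\label{minor}
\end{eqnarray}
In the first line $e$ is contracted and must not be a self-loop. In the second line $e$ is deleted, and this must leave the diagram connected.

Let $G$ be linear. Apply (A) to each $F_G^{(j)}$ and compare the coefficients of $m^p\ln^rm$ with eq.(\ref{asy}). It follows that all Laurent coefficients of $\sum_l l^rf_{p,l}(\epsilon)$ are linear polylogarithms, for $r=0,\dots,L$. The Vandermonde matrix $(l^r)$ is invertible, so the same holds for each $f_{p,l}$. The prefactor in eq.(\ref{minor}) is finite and non-zero at odd $d_0$. Hence $G/e$ and $G\setminus e$ are linear.

Now suppose that $G$, as specified in section 1, is not series-parallel. Join its external vertices by an auxiliary line $e_0$. The resulting graph is 2-connected, and by Duffin's theorem \cite{duffin} it contains a subdivided tetrahedron. One can arrange that $e_0$ is part of the tetrahedron. If it is not, 2-connectedness provides a path through $e_0$ that meets the tetrahedron only in its two distinct endpoints. Contract the subdivided edges so that these endpoints arrive at different corners. The path then replaces the edge between those corners.

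A tetrahedron without $e_0$ is the kite. Since $G$ is connected, its vertices can thus be divided into four connected sets that are joined like the vertices of the kite, with the external vertices in the two outer sets. Contract a spanning tree of each set, and then delete all remaining lines except the five of the kite. Each step is allowed in eq.(\ref{minor}).

If $G$ were linear, the kite with five independent masses would therefore be linear at $d_0$. From eq.(\ref{schwinger}) one reads off the dimension shift \cite{tarasov}
\begin{equation}
F_G\big|_{d-2}=(4\pi)^L\,U\Big(\alpha_e\to-{\partial\over\partial m_e^2}\Big)F_G\big|_d\,.
\end{equation}
Derivatives preserve linear polylogarithms, so the kite would also be a linear polylogarithm at $d=3$, where it is finite. Let its four outer masses go to zero one after the other. By monotone convergence these limits exist, and the last one is $K(q,m)$. By (A) each limit is again a linear polylogarithm. This contradicts eq.(\ref{root}) and proves (II).

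\end{document}
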